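\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\ed{\operatorname{ed}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\trdeg{\operatorname{trdeg}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbP{\mathbb{P}}
\newcommand\Kbar{\overline{K}}
\newcommand\tw[2]{{}^{#1}\!#2}

\begin{document}

\title[Lie algebras of type $E_6$]{An upper bound on the essential
dimension of a Lie algebra of type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic zero the split adjoint group of type $E_6$
has essential dimension at most $40$. The previous upper bound was $65$.
\end{abstract}

\maketitle
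\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic $0$. Every field considered below
contains $k$.

Let $\Gamma$ be a linear algebraic group over $k$. A class
$\xi \in H^1(K, \Gamma)$ {\em descends} to a subfield $K_0 \subset K$ if it
lies in the image of $H^1(K_0, \Gamma)$. The least value of $\trdeg_k K_0$
for such a subfield is written $\ed(\xi)$. The {\em essential dimension} of
$\Gamma$ is
\[ \ed(\Gamma) := \max \, \{ \, \ed(\xi) \mid K \supset k, \;
\xi \in H^1(K, \Gamma) \, \} \, ; \]
see~\cite{re1} or~\cite{bf}. When $\Gamma$ is the automorphism group of a
split simple Lie algebra $\mathfrak g$, this is the number of parameters
needed to write down an arbitrary form of $\mathfrak g$. When $\Gamma$ is
the adjoint group of $\mathfrak g$, the forms in question are those of
inner type.

The computation of $\ed(\Gamma)$ for exceptional groups is one of the open
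problems listed in~\cite{re2}. Groups with a small faithful representation
are the more accessible ones. For instance, M.~MacDonald~\cite{mac2} showed
that $\ed(F_4) \le 7$, which gives the bound $8$ for the simply connected
group of type $E_6$. The adjoint groups of types $E_6$, $E_7$ and $E_8$ have
no faithful representation smaller than the Lie algebra. For them the best
upper bounds we know of are
\begin{equation} \label{e.known}
\ed(E_6^{\rm ad}) \le 65 \, , \qquad \ed(E_7^{\rm ad}) \le 118 \, , \qquad
\ed(E_8) \le 231 \, .
\end{equation}
These were proved by N.~Lemire~\cite{lemire} in 2004, and extended to
positive characteristic by S.~Garibaldi and R.~Guralnick~\cite{gg}. Much
more is known about essential dimension at a prime $p$, where one may first
replace $K$ by an extension of degree prime to $p$; see~\cite{mac1} and the
recent preprint~\cite{edp}. Upper bounds at the various primes do not,
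however, give an upper bound on $\ed(\Gamma)$.

Our main result lowers the first number in~\eqref{e.known}.

\begin{thm} \label{thm.E6}
Let $G$ be the split adjoint group of type $E_6$. Then
\[ \ed(G) \le 40 \qquad \text{and} \qquad \ed(\Aut(G)) \le 56 \, . \]
In particular, every central simple Lie algebra of type $E_6$ is defined
over a field of transcendence degree at most $56$ over $k$, and at most $40$
if it is of inner type.
\end{thm}

This falls short of determining $\ed(E_6^{\rm ad})$. We do not claim that
either bound is sharp, and we have no improvement to offer for $E_7$ or
$E_8$.

Theorem~\ref{thm.E6} comes from a general estimate, for which we need some
notation. Let $G$ be any split semisimple group of adjoint type, with a
pinning, a split maximal torus $T$ of dimension $\ell$ and root system
$\Phi$. Let $\Theta$ be a group of pinned automorphisms of $G$, possibly
trivial, and put
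\[ \Gamma := G \rtimes \Theta \, , \qquad N := N_\Gamma(T) \, , \qquad
W := N/T \, . \]
If $X$ is a quasi-projective $\Gamma$-variety and $\xi \in H^1(K, \Gamma)$,
we write $\tw{\xi}{X}$ for the twist of $X$ by $\xi$.

\begin{thm} \label{thm.general}
Let $p$ be an odd prime, and let $X$ be a geometrically irreducible
quasi-projective $\Gamma$-variety. Assume that

\smallskip
(i) $X$ has a $k$-point fixed by $\Theta$,

\smallskip
(ii) $N$ acts generically freely on $X$, and

\smallskip
(iii) for every $K$ and every $\xi \in H^1(K, \Gamma)$, if $\tw{\xi}{X}$ has
a point over a finite extension of $K$ of degree prime to $p$, then its
$K$-points are dense.

\smallskip
\noindent
Then
\[ \ed(\Gamma) \le \ed(N) \le \dim X + \frac{|\Phi|}{2} - 2 \ell \, . \]
\end{thm}

For type $E_6$ we have $|\Phi|/2 - 2\ell = 24$. We will take $p = 3$. For
$\Gamma = G$ the variety $X$ will be the Cayley plane, of dimension $16$, and
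for $\Gamma = \Aut(G)$ it will be the product of the Cayley plane with its
dual. Hypotheses (i)--(iii) are checked in Section~\ref{sect.cayley}.

As in~\cite{lemire}, we pass from $\Gamma$ to $N$ and work with
$W$-lattices. The new step is to cut an $N$-torsor into two pieces and to
count their parameters by different methods. The piece of odd order is
handled by a lattice of rank $|\Phi|/2$. This is the device used by
M.~Lorenz, Z.~Reichstein, L.~H.~Rowen and D.~J.~Saltman for algebras of odd
degree~\cite{lr, lrrs}. The $2$-primary piece is handled by the variety $X$.
Most twists of $X$ may have no rational points, but (iii) supplies points on
the twists that we need.

\section{$N$-torsors}

We work with cocycles. Let $\Kbar$ be an algebraic closure of $K$ and
$\Gal_K := \Gal(\Kbar/K)$. For a cocycle $\xi = (\xi_\sigma)$ with values in
$\Gamma(\Kbar)$, the $K$-points of $\tw{\xi}{X}$ are the points
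$x \in X(\Kbar)$ such that
\[ \xi_\sigma \cdot \sigma(x) = x \quad \text{for every } \sigma \in \Gal_K . \]

The map $H^1(K, N) \to H^1(K, \Gamma)$ is surjective for every $K$;
see~\cite[III.4.3, Lemma 6]{serre}. This gives the first inequality of
Theorem~\ref{thm.general},
\begin{equation} \label{e.N}
\ed(\Gamma) \le \ed(N) \, .
\end{equation}

The group $W$ is finite and constant. A cocycle $\xi$ with values in
$N(\Kbar)$ therefore projects to a homomorphism $w \colon \Gal_K \to W$,
which we call the {\em type} of $\xi$. Let $T_w$ be the $K$-torus obtained
by twisting $T$ by $w$. Once one cocycle $\xi$ of type $w$ is given, all the
others are the products
\[ t \xi := (t_\sigma \xi_\sigma) \, , \]
where $t$ is a cocycle with values in $T_w$. The class of $t\xi$ in
$H^1(K, N)$ depends only on $\xi$ and on the class $[t]$ of $t$ in
$H^1(K, T_w)$; cf.~\cite[I.5.5]{serre}.

The torus $T_w$ splits over an extension of degree $|w(\Gal_K)|$. By
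Hilbert's Theorem~90 and restriction--corestriction,
\begin{equation} \label{e.torsion}
|w(\Gal_K)| \cdot H^1(K, T_w) = 0 \, .
\end{equation}

To speak of the primary parts of an $N$-torsor we need a base point of each
type. The next lemma provides one. It is a variant of the theorem of
P.~Gille~\cite{gille} and M.~S.~Raghunathan~\cite{rag} that a quasi-split
group has maximal tori of every type. In characteristic $0$ it follows
quickly from the existence of the Kostant slice.

\begin{lem} \label{lem.base}
Suppose that $X$ has a $k$-point $x_0$ fixed by $\Theta$. Then for every
continuous homomorphism $w \colon \Gal_K \to W$ there is a cocycle $\xi^0$
with values in $N(\Kbar)$, of type $w$, such that
$\tw{\xi^0}{X}(K) \ne \emptyset$.
\end{lem}

\begin{proof}
Let $\mathfrak g$ and $\mathfrak t$ be the Lie algebras of $G$ and $T$. The
pinning determines a principal $\mathfrak{sl}_2$-triple fixed by $\Theta$.
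Let $e$ and $f$ be its nilpotent members, and let
$\Sigma := e + \mathfrak g^f$, where $\mathfrak g^f$ is the centralizer of
$f$. Then $\Sigma$ is $\Theta$-stable. By a theorem of
B.~Kostant~\cite{kostant}, each regular adjoint orbit over $\Kbar$ meets
$\Sigma$ in exactly one point.

Let $\mathfrak t^{\rm reg} \subset \mathfrak t$ be the open set where no root
vanishes, and consider
\[ Y := \{ \, (g, h) \in G \times \mathfrak t^{\rm reg} \mid
\Ad(g) h \in \Sigma \, \} \, . \]
Write $\theta \colon \Gamma \to \Theta$ for the projection. Since $\Sigma$
is $\Theta$-stable, the formula
\[ n \cdot (g, h) := (\theta(n) \, g \, n^{-1}, \; \Ad(n) h) \]
defines an action of $N$ on $Y$. The centralizer in $G$ of a point of
$\mathfrak t^{\rm reg}$ is $T$. Together with Kostant's theorem, this shows
that $T(\Kbar)$ acts simply transitively on each fiber of
$Y(\Kbar) \to \mathfrak t^{\rm reg}(\Kbar)$. Moreover, because $\Theta$
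fixes $x_0$, the morphism
\[ \pi \colon Y \to X \, , \qquad \pi(g, h) := g^{-1} \cdot x_0 \]
is $N$-equivariant.

The twist of $\mathfrak t$ by $w$ is a vector space over the infinite field
$K$, so its $K$-points are dense. Hence there is an
$h \in \mathfrak t^{\rm reg}(\Kbar)$ with $w_\sigma \cdot \sigma(h) = h$ for
every $\sigma$. Pick $y \in Y(\Kbar)$ above $h$. By simple transitivity,
for each $\sigma$ there is a unique $\xi^0_\sigma \in N(\Kbar)$ above
$w_\sigma$ such that
\[ \xi^0_\sigma \cdot \sigma(y) = y \, . \]
Uniqueness implies that $\sigma \mapsto \xi^0_\sigma$ is continuous and that
$\xi^0_{\sigma \tau} = \xi^0_\sigma \, \sigma(\xi^0_\tau)$. Thus $\xi^0$ is
a cocycle of type $w$, and $\pi(y)$ is a $K$-point of $\tw{\xi^0}{X}$.
\end{proof}

\begin{lem} \label{lem.even}
Let $X$ and $p$ be as in Theorem~\ref{thm.general}, and let $\xi^0$ be as in
Lemma~\ref{lem.base}. Let $a$ be a cocycle with values in $T_w$ whose class
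has order a power of $2$. Then the class of $a \xi^0$ in $H^1(K, N)$
descends to a subfield of transcendence degree at most $\dim X - \ell$
over $k$.
\end{lem}

\begin{proof}
Choose a Sylow $p$-subgroup $P$ of $w(\Gal_K)$, and let $K'$ be the fixed
field of $w^{-1}(P)$. Then $[K' : K]$ is prime to $p$.
By~\eqref{e.torsion}, the group $H^1(K', T_w)$ is killed by $|P|$. As $p$ is
odd, $[a]$ becomes trivial over $K'$. So $\xi^1 := a \xi^0$ is cohomologous
to $\xi^0$ over $K'$, and $\tw{\xi^1}{X}$ has a $K'$-point. By (iii), the
$K$-points of $\tw{\xi^1}{X}$ are dense.

By (ii), some dense $N$-stable open subset $U \subset X$ is the total space
of an $N$-torsor $U \to B$; see~\cite[Theorem 4.7]{bf}. Here
$\dim B = \dim X - \ell$. Choose a $K$-point $u$ of $\tw{\xi^1}{U}$. Its
image in $B$ is a $K$-point, and the relation
$\xi^1_\sigma \cdot \sigma(u) = u$ says that the fiber of $U \to B$ over this
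point is the $N$-torsor with cocycle $\xi^1$. The point, and with it the
fiber, is defined over a subfield of $K$ of transcendence degree at most
$\dim B$.
\end{proof}

\section{$W$-lattices}

Since $G$ is adjoint, the character lattice of $T$ is the root lattice $Q$.
Let $\bbZ[\Phi]$ be the permutation $W$-lattice with basis $e_\alpha$,
$\alpha \in \Phi$. We will use its quotient
\[ M := \bbZ[\Phi] \, / \, \langle e_\alpha + e_{-\alpha} \mid
\alpha \in \Phi \rangle \, , \]
which is a $W$-lattice of rank $|\Phi|/2$. Write $\bar e_\alpha$ for the
image of $e_\alpha$ in $M$. Sending $\bar e_\alpha$ to $\alpha$, we get an
exact sequence of $W$-lattices
\begin{equation} \label{e.lattices}
0 \to L \to M \to Q \to 0 \, ,
\end{equation}
where $L$ has rank $|\Phi|/2 - \ell$. Although $M$ is not a permutation
lattice, it serves just as well for classes of odd order.

\begin{lem} \label{lem.odd}
Let $K_1 \subset K$ be fields and let $w \colon \Gal_{K_1} \to W$ be a
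continuous homomorphism. Then every class of odd order in $H^1(K, T_w)$
descends to an intermediate field $K_1 \subset K_2 \subset K$ with
\[ \trdeg_{K_1} K_2 \le \frac{|\Phi|}{2} - \ell \, . \]
\end{lem}

\begin{proof}
Let $\Gal_{K_1}$ act on our lattices through $w$. Then~\eqref{e.lattices} is
the sequence of character lattices of an exact sequence of $K_1$-tori
\[ 1 \to T_w \to S \to R \to 1 \, , \qquad \dim R = |\Phi|/2 - \ell \, . \]
The $W$-map $M \to \bbZ[\Phi]$ given by
$\bar e_\alpha \mapsto e_\alpha - e_{-\alpha}$, followed by the projection
$\bbZ[\Phi] \to M$, is multiplication by $2$. So the squaring map of $S$
factors through a quasi-trivial torus. By Shapiro's Lemma and Hilbert's
Theorem~90, we conclude that $2 \cdot H^1(K, S) = 0$.

A class of odd order in $H^1(K, T_w)$ therefore maps to zero in $H^1(K, S)$.
It is then the image of some $r \in R(K)$ under the connecting map
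$R(K) \to H^1(K, T_w)$. The point $r$ is defined over an intermediate field
$K_2$ with $\trdeg_{K_1} K_2 \le \dim R$. Since the connecting map commutes
with field extensions, our class descends to $K_2$.
\end{proof}

\begin{remark}
In type $A_{n-1}$, with $W$ the symmetric group, $M$ is the exterior square
of the permutation lattice $\bbZ^n$, and $L$ has rank $(n-1)(n-2)/2$. This
lattice is behind the inequality $\ed(\PGL_n) \le (n-1)(n-2)/2$ for odd
$n \ge 5$ in~\cite{lr, lrrs}. The underlying idea goes back to Rowen's
normalization of Brauer factor sets~\cite{rowen}. For $\PGL_n$ with $n$ odd,
the whole group $H^1(K, T_w)$ is killed by $n$, so there is no $2$-primary
part to deal with.
\end{remark}

\section{Proof of Theorem~\ref{thm.general}}

In view of~\eqref{e.N}, only the bound on $\ed(N)$ remains to be proved. Let
$\xi$ be a cocycle of $\Gal_K$ with values in $N(\Kbar)$, and let $w$ be its
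type. Take $\xi^0$ of type $w$ as in Lemma~\ref{lem.base}. Then
$\xi = t \xi^0$ for a cocycle $t$ with values in $T_w$.
By~\eqref{e.torsion}, $[t]$ has finite order. So we can write
\[ [t] = [a] + [b] \quad \text{in } H^1(K, T_w) \, , \]
where the order of $[a]$ is a power of $2$ and the order of $[b]$ is odd.
Thus $\xi$ is cohomologous to $b \xi^1$, where $\xi^1 := a \xi^0$.

By Lemma~\ref{lem.even}, the class of $\xi^1$ descends to a subfield
$K_1 \subset K$ with
\[ \trdeg_k K_1 \le \dim X - \ell \, . \]
This means that for some $n \in N(\Kbar)$ the cocycle
$\eta_\sigma := n^{-1} \xi^1_\sigma \, \sigma(n)$ comes from a cocycle
$\eta^1$ of $\Gal_{K_1}$. Let $v$ be the type of $\eta^1$, so that $T_v$ is a
torus over $K_1$. The map $z \mapsto n^{-1} z n$ is a $K$-isomorphism from
$T_w$ to $(T_v)_K$. It carries $b$ to a cocycle $c$ whose class in
$H^1(K, T_v)$ again has odd order, and
\[ n^{-1} \, b_\sigma \xi^1_\sigma \, \sigma(n) = c_\sigma \eta_\sigma \, . \]
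Hence $\xi$ is cohomologous to $c \eta$.

By Lemma~\ref{lem.odd}, the class $[c]$ comes from a cocycle $c^2$ over an
intermediate field $K_1 \subset K_2 \subset K$ with
$\trdeg_{K_1} K_2 \le |\Phi|/2 - \ell$. Let $\eta^2$ be the restriction of
$\eta^1$ to $K_2$. Then $c^2 \eta^2$ is an $N$-valued cocycle over $K_2$ whose
class over $K$ is that of $\xi$. Therefore
\[ \ed(\xi) \le \trdeg_k K_2 \le (\dim X - \ell) +
\Bigl( \frac{|\Phi|}{2} - \ell \Bigr) \, , \]
which is the asserted bound.
\qed

\section{The Cayley plane} \label{sect.cayley}

From now on $G$ is the split adjoint group of type $E_6$, and $\tilde G$ is
its simply connected cover. We recall some standard facts; for Albert
algebras see~\cite[Chapter IX]{kmrt}.

The group $\tilde G$ acts on the split Albert algebra $V$, of dimension
$27$, preserving its cubic norm $\nu$. The center $\mu_3$ acts faithfully by
scalars, and $\Aut(V) \subset \tilde G$ is the split group $F_4$. The closed
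$G$-orbit in $\bbP(V)$ is the {\em Cayley plane}
\[ Z = \{ \, [x] \in \bbP(V) \mid x^\# = 0 \, \} \, , \]
where $x \mapsto x^\#$ is the adjoint map, which satisfies
$x^{\#\#} = \nu(x) \, x$. The variety $Z$ has dimension $16$ and spans
$\bbP(V)$. Its Picard group is generated by the hyperplane class.

We have $Z \simeq G/P$ for a standard maximal parabolic subgroup $P$. The
nontrivial pinned automorphism of $G$ exchanges $P$ with another standard
parabolic subgroup $P'$. We put $Z' := G/P'$.

\begin{lem} \label{lem.descent}
Let $\xi \in H^1(K, G)$. If $\tw{\xi}{Z}$ has a point over a finite
extension $K'/K$ of degree prime to $3$, then $\tw{\xi}{Z}$ is unirational
over $K$. The same holds for $Z'$.
\end{lem}

\begin{proof}
The pinned automorphism turns twists of $Z'$ into twists of $Z$, so it is
enough to treat $Z$.

Let $\delta(\xi) \in H^2(K, \mu_3)$ be the obstruction to lifting $\xi$ to
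$\tilde G$. Up to sign, it is the Brauer class of the Severi--Brauer variety
$\tw{\xi}{\bbP(V)}$. This variety contains $\tw{\xi}{Z}$, so it has a
$K'$-point. Thus $\delta(\xi)$ is killed both by $3$ and by $[K' : K]$, and
$\xi$ lifts to $H^1(K, \tilde G)$. The map
\[ H^1(K, F_4 \times \mu_3) \to H^1(K, \tilde G) \]
is surjective; see~\cite[Section 3]{garibaldi}. It follows that $\xi$ comes
from $H^1(K, F_4)$, that is, from an Albert algebra $J$ over $K$. Then
$\tw{\xi}{Z}$ is the subvariety of $\bbP(J)$ given by $x^\# = 0$.

Let $E/K$ be a field extension. The identity $x^{\#\#} = \nu(x) \, x$ shows
that $J_E$ has a nonzero element with $x^\# = 0$ exactly when its norm is
isotropic. So $\tw{\xi}{Z}(E) \ne \emptyset$ if and only if $J_E$ is not a
division algebra. This in turn happens if and only if the Serre--Rost
invariant $g_3(J) \in H^3(K, \bbZ/3)$ vanishes over $E$;
see~\cite{rost}, \cite{pr} or~\cite[\S 40]{kmrt}.

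Restriction from $K$ to $K'$ is injective on $H^3(K, \bbZ/3)$. Hence
$g_3(J) = 0$, and $\tw{\xi}{Z}$ has a $K$-point. The orbit map at this point
is a surjection onto $\tw{\xi}{Z}$ from the twist of $G$ by $\xi$. That
group is unirational over $K$ by~\cite[Theorem 18.2]{borel}, and the lemma
follows.
\end{proof}

We now specify the two pairs $(\Gamma, X)$ to which
Theorem~\ref{thm.general} will be applied.

\smallskip
(a) $\Gamma = G$, so that $\Theta = \{ 1 \}$, and $X = Z$.

\smallskip
(b) $\Gamma = \Aut(G)$, so that $\Theta \simeq \bbZ/2$, and
$X = Z \times Z'$.

\smallskip
\noindent
In case (b) we regard $X$ as the variety of unordered pairs of parabolic
subgroups, one conjugate to $P$ and the other to $P'$. This defines the
action of $\Aut(G)$ on $X$. Elements outside $G$ interchange the two
factors.

\begin{lem} \label{lem.free}
In both cases $N$ acts generically freely on $X$.
\end{lem}

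\begin{proof}
We may assume that $k$ is algebraically closed. Let $\Lambda$ be the set of
$27$ weights of $V$, and let $x_\lambda$, $\lambda \in \Lambda$, be the
coordinates with respect to a basis of weight vectors. Every root is a
difference of two elements of $\Lambda$. Hence a point of $Z$ at which no
$x_\lambda$ vanishes has trivial stabilizer in $T$, and $T$ acts generically
freely on $X$.

It now suffices to show that $W$ acts faithfully on the field $k(X)^T$.
Indeed, suppose that for each $s \ne 1$ in $W$ there is an $f_s \in k(X)^T$
with $f_s \circ s \ne f_s$. On a dense open subset of $X$ all the differences
$f_s \circ s - f_s$ are defined and nonzero, and there the stabilizer in $N$
of any point lies in $T$.

Let $D_\lambda \subset Z$ be the divisor of $x_\lambda$. It is prime, because
its class generates the Picard group of $Z$. The $27$ divisors $D_\lambda$
are distinct, because $Z$ spans $\bbP(V)$. The Weyl group permutes them in
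the same way as it permutes $\Lambda$.

Call $\Delta \subset \Lambda$ a {\em triangle} if it consists of three
weights with sum zero. There are $45$ triangles, corresponding to the
monomials of $\nu$. Each weight lies in five of them, and two distinct
triangles have at most one weight in common. Put
\[ x_\Delta := \prod_{\lambda \in \Delta} x_\lambda \, , \qquad
D_\Delta := \sum_{\lambda \in \Delta} D_\lambda \, . \]
For triangles $\Delta$ and $\Delta'$, the ratio $x_\Delta / x_{\Delta'}$ is a
$T$-invariant rational function on $Z$ with divisor
$D_\Delta - D_{\Delta'}$. In case (b) we pull it back to $X$ along the first
projection.

Suppose that $s \in W$ fixes all of these functions. They are nonconstant for
$\Delta \ne \Delta'$, so in case (b) the element $s$ cannot interchange the
two factors of $X$. Thus in both cases $s$ lies in the Weyl group. Comparing
divisors, we find that
\[ D_{s \Delta} - D_\Delta = D_{s \Delta'} - D_{\Delta'} \]
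for all $\Delta$ and $\Delta'$. Since $s$ permutes the triangles, the sum of
$D_{s\Delta} - D_\Delta$ over all $\Delta$ is zero. So each term is zero, and
$s \Delta = \Delta$ for every $\Delta$. Every weight is the intersection of
two triangles. Therefore $s$ fixes every element of $\Lambda$, and $s = 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.E6}]
We check the hypotheses of Theorem~\ref{thm.general} with $p = 3$. For (i),
take the point $P$ in case (a) and the pair $\{ P, P' \}$ in case (b).
Hypothesis (ii) is Lemma~\ref{lem.free}. In case (a), hypothesis (iii)
follows from Lemma~\ref{lem.descent}, since $K$ is infinite.

For (iii) in case (b), let $\xi$ be a cocycle with values in $\Aut(G)$.
Suppose that $\tw{\xi}{X}$ has a point over $K'$, where $[K' : K]$ is prime
to $3$. If $\xi$ takes its values in $G$, then
$\tw{\xi}{X} = \tw{\xi}{Z} \times \tw{\xi}{Z'}$, and
Lemma~\ref{lem.descent} applies to both factors.

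Otherwise the homomorphism $\Gal_K \to \Theta$ induced by $\xi$ defines a
quadratic extension $E/K$. The restriction $\eta$ of $\xi$ to $E$ takes its
values in $G$, and $\tw{\xi}{X}$ is the Weil restriction of $\tw{\eta}{Z}$
from $E$ to $K$. The variety $\tw{\eta}{Z}$ has a point over a compositum
$EK'$. The degree $[EK' : E]$ divides $[K' : K]$, so it is prime to $3$. By
Lemma~\ref{lem.descent}, $\tw{\eta}{Z}$ is unirational over $E$. Its Weil
restriction is then unirational over $K$, and has a dense set of $K$-points.

Finally, $|\Phi| = 72$ and $\ell = 6$, so Theorem~\ref{thm.general} gives
\[ \ed(G) \le 16 + 36 - 12 = 40 \, , \qquad
\ed(\Aut(G)) \le 32 + 36 - 12 = 56 \, . \]
The central simple Lie algebras of type $E_6$ over $K$ are classified by
$H^1(K, \Aut(G))$, and those of inner type correspond to the image of
$H^1(K, G)$. This proves the last assertion of the theorem.
\end{proof}

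\end{document}
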